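\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\sn}{\par\smallskip\noindent}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\edim}{edim}

\begin{document}
\title{Dehenselization of local uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}\noindent
We show that a valued function field of rank 1 admits local
uniformization if some finite extension within its henselization does.
This solves the dehenselization problem of Kuhlmann and Vlahu in rank 1,
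in every transcendence degree and every characteristic. No
monomialization is assumed. As an application, local uniformization of
valuations of arbitrary rank on equicharacteristic excellent local
domains is reduced to the case of rank 1 valuations on complete local
domains.
\end{abstract}
\maketitle

\section{Introduction}
Local uniformization passes from a valued function field to each finite
extension within its henselization (see [K--N]). In practice one needs
the opposite direction, because much of ramification theory and of the
theory of power series applies only after henselization or completion.
Kuhlmann and Vlahu [K--V, Section~1] have asked for this converse, under
the name of {\bf dehenselization}. We will prove it for valuations of
rank 1, the case to which the local uniformization problem reduces
by [N--S].

For a valued field $(F,v)$, we write $\cO_F$ for the valuation ring,
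$F^h$ for the henselization and $F^c$ for the completion. If $C$ is a
subring of $\cO_F$, then $C_v$ denotes its localization at the center of
$v$. Take a local ring $B=B_v\subseteq\cO_F$ such that $F$ is finitely
generated over the quotient field $\Quot B$. A {\bf model} of $F$ over
$B$ is a ring $B[W]_v$ with quotient field $F$, where $W\subset\cO_F$ is
finite. It is {\bf smooth} if it is a localization of a smooth
$B$-algebra. We say that $F$ {\bf admits smooth local uniformization
over $B$} if every finite subset of $\cO_F$ is contained in a smooth
model. For noetherian $B$, we say that $F$ {\bf admits local
uniformization over $B$} if every finite subset of $\cO_F$ is contained
in a regular model. For a valued function field $(F|K,v)$ one takes
$B=\cO_K$. Then the first notion is the strong smooth uniformizability
of [K--K], and if $v$ is trivial on $K$, the second is that of Zariski.

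\begin{theorem}\label{MT1}
Let $(F,v)$ be of rank 1, and let $F'$ be a finite extension of $F$
within $F^h$.
\sn
1) \ Suppose that $B=\cO_K$, where $K$ is any subfield over which $F$ is
finitely generated. Then $F$ admits smooth local uniformization over $B$
if and only if $F'$ does.
\sn
2) \ Suppose that $B$ is excellent and contains a field; for instance,
$B$ may be any field. Then $F$ admits local uniformization over $B$ if
and only if $F'$ does.
\end{theorem}

In part 1), the valuation on $K$ may be trivial, discrete or
non-discrete, and mixed characteristic is allowed. There are no
conditions on residue fields or on the defect. Applied to a compositum,
the theorem shows that in rank 1, local uniformization depends only on
the henselization of the function field.

Part 1) follows from a result which transfers arbitrary singularities
from $F'$ to $F$. We write $S^h$ for the henselization of a local
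ring $S$.

\begin{theorem}\label{MT2}
In the situation of part 1) of Theorem~\ref{MT1}, assume only that $F'$
has at least one smooth model. Then for every finite $Z\subset\cO_F$
there is a finite $Z'\subset\cO_{F'}$ with the following property. For
every model $S\supseteq Z'$ of $F'$ there is a model $T\supseteq Z$ of
$F$ such that $T^h$ and $S^h$ are isomorphic over $B$, and $T$ is smooth
if $S$ is.
\end{theorem}

We can also descend from completions. Let $B$ be a normal excellent
local domain, dominated by a rank 1 valuation $v$ of $F=\Quot B$. By
continuity, the inclusion of $B$ in $\cO_F$ extends to a local
homomorphism $\rho:\hat B\to\cO_{F^c}$. Its image $\ovl B$ is a complete
local domain. Since $B^h$ is a domain which is algebraic over $B$, the
map $\rho$ embeds $B^h$ in $\ovl B$.

\begin{theorem}\label{MT3}
Assume in addition that $B$ contains a field. If $\Quot\ovl B$ admits
local uniformization over $\ovl B$, or $\Quot B^h$ admits local
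uniformization over $B^h$, then $F$ admits local uniformization
over $B$.
\end{theorem}

This has the following consequence for valuations of any rank. Let
$\mathcal C$ be a class of excellent local domains containing a field.
Assume that it is closed under passing to quotients by prime ideals and
to local rings of finitely generated birational extensions. An example
is the class of local rings of varieties of dimension $\leq n$ over a
given field.

\begin{corollary}\label{COR}
Suppose that for every normal $B\in\mathcal C$ and every rank 1
valuation of $F=\Quot B$ dominating $B$, either some finite extension of
$F$ within $F^h$ admits local uniformization over $B$, or one of the two
conditions of Theorem~\ref{MT3} holds. Then for every $B\in\mathcal C$
and every valuation of $\Quot B$ dominating $B$, the field $\Quot B$
admits local uniformization over $B$.

In particular, local uniformization holds for all valuations on
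equicharacteristic excellent local domains of dimension $\leq n$ as soon
as it holds for the rank 1 valuations on the complete ones.
\end{corollary}

Finally, we obtain a dehenselization of generators.

\begin{theorem}\label{MT4}
Let $(F|K,v)$ be a valued function field of rank 1, and suppose that
$F^h=K(x_1,\ldots,x_d)^h$ with $x_1,\ldots,x_d\in F^h$ algebraically
independent over $K$. Then there are $y_1,\ldots,y_d\in F$ such that
$F^h=K(y_1,\ldots,y_d)^h$.
\end{theorem}

For immediate function fields and $d=1$, such a result is
[K--V, Theorem~11.1]; it is the special case from which the problem
arose. Temkin [T1] uses a related decompletion for curves over valuation
rings. In dimension three, Cossart and Piltant descend local
uniformization from the henselization [C--P1, Proposition~9.1] and from
the completion [C--P2, Proposition~4.8]. Their proofs rely on
principalization on regular threefolds, which is not established in
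higher dimension in positive characteristic. The passage to $\ovl B$ is
also part of the program of [H--O--S--T] and [SS], where the formal
uniformization is to be produced by monomial blow-ups. In
Theorem~\ref{MT3} it may be arbitrary. Popescu [P2, Proposition~9]
descends factorizations through smooth algebras along dense extensions
of valuation rings, but those algebras need not be models.

The difficulty is that a model of $F'$ is obtained by blowing up an
ideal which need not come from $F$, and approximating its generators may
destroy the relations between them. We first choose coordinates in which
the generators become polynomials, and then approximate the coordinates.
This preserves all relations.

Two limitations should be stated. First, our proofs of
Theorems~\ref{MT1} and~\ref{MT2} work in any finite rank if $F$ is dense
in $F'$. In higher rank, however, the precision with which an element of
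$F^h$ can be approximated from $F$ is governed by a convex subgroup of
the value group [Ku, Theorem~1.1], and this subgroup may be proper. In
that case we do not settle the problem for an individual valuation; we
only have Corollary~\ref{COR}. Second, for $B$ of mixed characteristic
we obtain part 2) of Theorem~\ref{MT1} only if $F'$ has an unramified
regular model (see the end of Section~\ref{sectreg}).

\section{Some preliminaries}\label{sectprel}
All valued fields under consideration are subfields of one valued field,
with valuation ring $\cO$ and valuation ideal $\cM$. For a local ring
$C$, we denote by $\fm_C$ its maximal ideal and by $\edim C$ its
embedding dimension. We abbreviate tuples by single letters, so that
$a/b$ stands for $a_1/b,\ldots,a_m/b$.

A local homomorphism $C\to D$ is an {\bf \'etale neighbourhood} if $D$
is a localization of an \'etale $C$-algebra and has the same residue
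field as $C$. Then $C^h\cong D^h$. If $D$ is essentially of finite
presentation over $C$, then it is an \'etale neighbourhood if and only
if it is flat over $C$ and $D=C+\fm_CD$. Besides the basic properties of
smooth and \'etale algebras, we use the following facts.

\sn
{\bf (A)} If $C\subseteq D$ is a flat local extension of domains, then
$D\cap\Quot C=C$ and $\fa D\cap C=\fa$ for all ideals $\fa$ of $C$. If
both rings are noetherian and $D$ is regular, then so is $C$
[M, Theorems~7.5 and~23.7].

\sn
{\bf (B)} A flat finitely generated algebra over a valuation ring $A$ is
finitely presented [St, Tag~053E]. Let $A\to C\to D$ be local
homomorphisms, where $C$ and $D$ are localizations of such algebras. If
$D/\fm_AD$ is flat over $C/\fm_AC$, then $D$ is flat over $C$. If
$q\in C$ is a non-zero-divisor on $C/\fm_AC$, then $C/qC$ is flat over
$A$ [EGA, 11.3.10 and 11.3.7].

\sn
{\bf (C)} If $C$ is an excellent local domain and $D$ is a model of
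$\Quot C$ over $C$, then $\dim D=\dim C-\tau$, where $\tau$ is the
transcendence degree of the residue field extension [M, Theorem~15.6].

\sn
{\bf (D)} A regular local ring containing a field is a filtered colimit
of smooth algebras over its prime field. If $D$ is an excellent
henselian local ring and $N\geq1$, then every solution in $\hat D$ of a
finite system of polynomial equations over $D$ is congruent modulo
$\fm_D^N\hat D$ to a solution in $D$. Both assertions are consequences
of Popescu's theorem [P1]; see [St, Tags~07GC and~07QY].

\sn
{\bf (E)} A valued field of rank 1 is dense in its henselization; see,
e.g., [Ku, Corollary~4.3].

\begin{lemma}\label{bc}
Let $C=C_v\subseteq D=D_v$ be subrings of $\cO$ with $D$ flat over $C$,
and let $W\subset\cO\cap\Quot C$ be finite. Then $D_1=D[W]_v$ is flat
over $C_1=C[W]_v$. If $D=C+\fa D$ for an ideal $\fa\subseteq\fm_C$, then
$D_1=C_1+\fa D_1$. If $D$ is an \'etale neighbourhood of $C$, then $D_1$
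is one of $C_1$.
\end{lemma}
\begin{proof}
By flatness, $C_1\otimes_CD$ embeds in
$(\Quot C)\otimes_CD\subseteq\Quot D$. Hence $D_1$ is a localization of
$C_1\otimes_CD$. If $D=C+\fa D$, then modulo $\fa$ this tensor product
is a quotient of the local ring $C_1$, in which the elements of value
$0$ are already invertible. All assertions follow.
\end{proof}

For the rest of this section, let $A$ be a valuation ring, possibly a
field, with residue field $k$. Let $C$ be a local ring of a smooth
$A$-algebra such that $A\to C$ is local, and let $\kappa$ be its residue
field. Then $C$ is a domain and $C/\fm_AC$ is regular, so $\fp=\fm_AC$
is a prime ideal. We call $x_1,\ldots,x_d\in C$ {\bf coordinates} if
their differentials form a basis of $\Omega=\Omega_{C|A}\otimes_C\kappa$.
In this case they are algebraically independent over $A$, and $C$ is a
localization of an \'etale $A[x]$-algebra. Coordinates remain
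coordinates when they are changed modulo $\fm_C^2$.

\begin{lemma}\label{content}
The ring $C_\fp$ is a valuation ring, and every non-zero $f\in C$ is of
the form $af'$ with $a\in A$ and $f'\in C\setminus\fp$.
\end{lemma}
\begin{proof}
Choose coordinates $x$. Then $C_\fp$ dominates the Gauss valuation ring
$A[x]_{\fm_A[x]}$ and is a localization of an \'etale algebra over it.
So it is a valuation ring with the same value group as $A$
[St, Tag~0ASJ]. Therefore $qf=ap$ with $0\ne a\in A$ and
$p,q\in C\setminus\fp$. By (B), $C/qC$ has no $A$-torsion. Hence
$p\in qC$, and we take $f'=p/q$.
\end{proof}

The next lemma is a variant of a lemma of Lindel [L]. A version over
valuation rings is due to Guo and Liu [G--L, Section~4]. We include a
proof of the form that we need.

\begin{lemma}\label{lindel}
Assume that $\fm_C\ne\fp$, and take $f_1,\ldots,f_r\in C$. Then there
are coordinates $x$ such that $C$ is an \'etale neighbourhood of
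$P=A[x]_{\fm_C\cap A[x]}$ and each $f_i$ is the product of a unit of $C$
with an element of $A[x]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{content}, we may assume that no $f_i$ lies in $\fp$. Take
a common multiple $g\in\fm_C\setminus\fp$ of the $f_i$. Starting from
arbitrary coordinates, we will arrange in three steps that $C=P+gC$. A
bar denotes the residue in $\kappa$. The transcendence degree $e$ of
$\kappa|k$ is $d-\dim C/\fp$, so $e<d$.

\sn
{\it Step 1: we arrange that $\kappa=k(\bar x)$.} The extension
$\kappa|k(\bar x)$ is finite and separable. After renumbering,
$\bar x_1,\ldots,\bar x_e$ is a transcendence basis of $\kappa|k$. Put
$k_1=k(\bar x_1,\ldots,\bar x_{d-1})$, and let $k_1(\alpha)$ be the
separable closure of $k_1$ in $\kappa$. Then $\kappa$ is both separable
and purely inseparable over $k_1(\alpha,\bar x_d)$, hence equal to it.
As $\alpha$ is separable, the theorem of the primitive element gives
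$z\in C$ with $\kappa=k_1(\bar z)$. Let $V\subset\Omega$ be the span of
$dx_1,\ldots,dx_{d-1}$. If $dz\notin V$, we replace $x_d$ by $z$.
Otherwise $V$ maps onto $\Omega_{\kappa|k}$. The kernel of
$\Omega\to\Omega_{\kappa|k}$ is spanned by the $d\mu$ with
$\mu\in\fm_C$, so $d\mu\notin V$ for one such $\mu$. We then replace
$x_d$ by $z+\mu$.

\sn
{\it Step 2: we arrange that $C/(gC+\fm_{P_0}C)$ has dimension $0$,
where $P_0$ is the localization of $A[x_1,\ldots,x_{d-1}]$ at the prime
below $\fm_C$.} We work in $C/\fp$, which has dimension $d-e$ and
contains the field $k_0=k(x_1,\ldots,x_e)$. For $e<i<d$, let $p_i$ be
the minimal polynomial of $\bar x_i$ over $k_0$. It suffices to change
these $x_i$ successively modulo $\fm_C^2$ so that $p_i(x_i)$ lies in no
minimal prime of the ideal
\[
(g,\,p_{e+1}(x_{e+1}),\ldots,p_{i-1}(x_{i-1}))\;.
\]
This ideal has fewer than $d-e$ generators, so none of its minimal
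primes is maximal. By prime avoidance there is $\mu\in\fm_C^2$ which
lies in exactly those of them that do not contain $p_i(x_i)$. These
primes do not contain $p_i(x_i+\mu)$ either. Suppose that one of the
others, say $\mathfrak q$, contains $p_i(x_i+\mu)$. Modulo
$\mathfrak q$, both $x_i$ and $x_i+\mu$ are then algebraic over $k_0$.
So $\mu$ is non-zero and algebraic over $k_0$ modulo $\mathfrak q$,
hence a unit, contrary to $\mu\in\fm_C$. Thus $x_i+\mu$ is as required.

\sn
{\it Step 3: we arrange that $C=P+gC$.} By Step 2 and Zariski's Main
Theorem, $C/gC=D_\fn$ for a finite $P_0$-algebra $D$ and a maximal ideal
$\fn$ of $D$. Take $\varepsilon\in\{0,1\}$ different from $\bar x_d$. By
the Chinese Remainder Theorem there is $\delta\in D$ which is congruent
to $x_d$ modulo $\fn^2D_\fn$ and to $\varepsilon$ modulo all other
maximal ideals of $D$. We change $x_d$ modulo $\fm_C^2$ so that it has
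the same image in $D_\fn$ as $\delta$. Now $\fn$ is the only prime of
$D$ above $\fn\cap P_0[\delta]$, and consequently $C/gC$ is finite over
$P$. By Step 1, $C$ is an \'etale neighbourhood of $P$, so
$C=P+\fm_PC$. Nakayama's Lemma yields $C=P+gC$.

\smallskip
Put $\fa=P\cap gC$. The surjection $C/\fa C\to C/gC\cong P/\fa$ is a
retraction of an unramified $P/\fa$-algebra, so its kernel equals its
own square. Since the kernel is a proper principal ideal of a local
ring, it is zero. Thus $gC=\fa C$. Write $f_i=p+gc$ with $p\in P$ and
$c\in C$. As $f_i$ divides $g$, we have $f_iC=pC+\fa C$. So $f_iC$ is
generated by elements of $A[x]$. Being a principal ideal of a local
ring, it is generated by one of them.
\end{proof}

\section{Approximation on models}\label{sectappr}
From now on, $t$ is a non-zero element of $F$ such that $vt>0$ and the
multiples of $vt$ are cofinal in the value group. In rank 1, every
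non-zero element of $F$ of positive value qualifies. All models are
taken over $B$.

We call $(R,R')$ a {\bf $t$-pair} for $F'|F$ if $R$ and $R'$ are models
of $F$ and $F'$ such that $t\in R\subseteq R'$, the ring $R'$ is flat
over $R$, and $R'=R+tR'$. By iteration we then have
\begin{equation}\label{dense}
R'\>=\>R+t^NR'\quad\mbox{ for all }N\geq1\;.
\end{equation}
If $B$ is noetherian or a valuation ring, then $R'$ is an \'etale
neighbourhood of $R$. By Lemma~\ref{bc}, $(R[W]_v,R'[W]_v)$ is again a
$t$-pair for every finite $W\subset\cO_F$.

The following lemma turns approximation in the valuation topology into
approximation within one fixed model.

\begin{lemma}\label{pair}
Let $F'|F$ be finite and separable, with $F$ dense in $F'$. For every
finite $W\subset\cO_{F'}$ there is a $t$-pair $(R,R')$ with
$W\subset R'$.
\end{lemma}
\begin{proof}
Write $F'=F(\theta)$, let $p$ be the minimal polynomial of $\theta$, and
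write the elements of $W$ in the form $w(\theta)$ with $w\in F[X]$. For
a polynomial $h$, define $h_i$ by $h(X+Y)=\sum_ih_i(X)Y^i$. For
$d\in F^\times$ and $c\in F'$, consider the conditions $p_1(c)\ne0$ and
\[
\frac{\theta-c}{d}\in\cM\;,\qquad
\frac{d^{i-1}p_i(c)}{p_1(c)}\in t\cO\ \ (i\ne1)\;,\qquad
d^iw_i(c)\in\cO\ \ (i\geq0)\;.
\]
If $vd$ is large enough, they are satisfied by $c=\theta$. We fix such a
$d$. The conditions are open in $c$, so some $c\in F$ satisfies them.

Put $\eta=(\theta-c)/d$. It is a root of the irreducible polynomial
\[
\frac{p(c+dX)}{dp_1(c)}\>=\>X+tq(X)\;,\qquad q\in\cO_F[X]\;,
\]
and $w(\theta)=\sum_id^iw_i(c)\eta^i$. Take a model $R$ of $F$ which
contains $t$, the coefficients of $q$ and all $d^iw_i(c)$. Then
$R'=R[\eta]_v$ is a model of $F'$ containing $W$.

Let $D$ be the localization of $R[X]/(X+tq)$ at $(\fm_R,X)$. As $1+tq'$
is a unit of $D$, this ring is a localization of an \'etale $R$-algebra.
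In particular, it is flat over $R$. Therefore it embeds in
$D\otimes_RF=F[X]/(X+tq)=F'$, and its image is $R'$. Finally,
$D/tD=R/tR$.
\end{proof}

Together with (E), this gives the known direction of Theorem~\ref{MT1}.
Indeed, if $R[W_1]_v$ is a regular or smooth model of $F$, then its
\'etale neighbourhood $R'[W_1]_v$ is such a model of $F'$, and it
contains $W$.

We call a model $R'$ of $F'$ a {\bf $t$-extension} of a model $S_0$ of
$F'$ if $t\in R'$ and
\begin{equation}\label{text}
R'\>=\>S_0[a_1/b,\ldots,a_m/b]_v\quad\mbox{ with }a_i,b\in S_0\;,
\end{equation}
where $b$ divides a power of $t$ in $R'$.

\begin{lemma}\label{triple}
Let $F'|F$ be as in Lemma~\ref{pair}. For every model $S_0$ of $F'$ and
every finite $Z\subset\cO_F$ there is a $t$-pair $(R,R')$ such that
$Z\subset R$ and $R'$ is a $t$-extension of $S_0$.
\end{lemma}
\begin{proof}
Lemma~\ref{pair} gives a $t$-pair $(R_0,R_0')$ with
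$S_0\cup Z\subseteq R_0'$. By (A), $Z\subset R_0$. Write
$R_0'=S_0[f_1/g,\ldots,f_r/g]_v$ with $f_i,g\in S_0$. The element $g$
satisfies an equation over $R_0$ with non-zero constant term $e$, so $g$
divides $e$ in $R_0'$. Choose $c\geq1$ with $t^c/e\in\cO$, and put
\[
R\>=\>R_0[t^c/e]_v\;,\qquad R'\>=\>R_0'[t^c/e]_v\;.
\]
For large $j$, the elements $g^je$ and $g^jt^c$ are associated in $R_0'$
to elements $e_1$ and $t_1$ of $S_0$. Then $R'=S_0[f/g,t_1/e_1]_v$. In
$R'$, the common denominator $b=ge_1$ divides $e^{j+2}$, and thus a
power of $t$.
\end{proof}

The condition on $b$ allows us to substitute approximations into the
fractions $a_i/b$ without leaving $R'$.

\begin{lemma}\label{subst}
Let $R'$ be a model of $F'$ containing $t$, and $\Lambda$ a subring of
$R'\cap F$. Take polynomials $a_i,b,f_j,g\in\Lambda[X]$ in
$X=(X_1,\ldots,X_d)$ with $bg\ne0$, and put
\[
Q\>=\>\Lambda[X,a/b]\;,\qquad U\>=\>Q[f/g]\;.
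\]
Let $\iota:\Lambda[X,1/(bg)]\to F'$ be a $\Lambda$-homomorphism such
that $\iota Q\subseteq R'$, $\iota U\subseteq\cO$, and $\iota b$ divides
a power $t^c$ in $R'$. Assume that $\iota X_i\in F+t^NR'$ for all $i$
and $N$. Then there is a $\Lambda$-homomorphism
$\varphi:\Lambda[X,1/(bg)]\to F$ such that
\begin{equation}\label{close}
\varphi q-\iota q\in t^2R'\ \mbox{ for all }q\in Q\;,\qquad
\varphi u-\iota u\in\cM\ \mbox{ for all }u\in U\;.
\end{equation}
\end{lemma}
\begin{proof}
For $N\geq c+2$, choose $y_i\in F$ with $y_i-\iota X_i\in t^NR'$. Then
$h(y)-\iota h\in t^NR'$ for all $h\in\Lambda[X]$. It follows that
\[
\frac{b(y)}{\iota b}\in1+t^{N-c}R'\qquad\mbox{and}\qquad
\frac{a_i(y)}{\iota b}\in\iota(a_i/b)+t^{N-c}R'\;,
\]
whence $a_i(y)/b(y)\in\iota(a_i/b)+t^2R'$. As $N$ grows, $y$ converges
to $\iota X$ in the valuation topology. So for large $N$ we have
$g(y)\ne0$ and $f_j(y)/g(y)\in\iota(f_j/g)+\cM$. Define $\varphi$ by
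$X\mapsto y$. Then (\ref{close}) holds for the generators of $Q$ and
$U$, and therefore for all of their elements.
\end{proof}

\section{Models over a valuation ring}\label{sectval}
In this section, $B=A=\cO_K$. We need to know that a small change of an
\'etale neighbourhood is again one, even if the rings are singular.

\begin{lemma}\label{stable}
Let $\iota:C\to D$ be an \'etale neighbourhood of models over $A$, and
let $\varphi:C\to D$ be an $A$-homomorphism which is congruent to
$\iota$ modulo $\fm_D^2$. Then $\varphi$ is an \'etale neighbourhood.
\end{lemma}
\begin{proof}
The map $\varphi$ is local. Consider the noetherian local rings
$C/\fm_AC$ and $D/\fm_AD$. The map $\iota$ induces an isomorphism of
their completions. Since $\varphi$ agrees with $\iota$ on residue fields
and on cotangent spaces, it induces a surjection of the completions. A
surjective endomorphism of a noetherian ring is bijective, so this
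surjection is an isomorphism. Hence $D=\varphi C+\varphi(\fm_C)D$, and
$\varphi$ is flat modulo $\fm_A$. By (B), $\varphi$ is flat and
essentially of finite presentation.
\end{proof}

\sn
{\bf Proof of Theorem~\ref{MT2}.}
Let $S_0$ be a smooth model of $F'$. By (E) and Lemma~\ref{triple},
there is a $t$-pair $(R,R')$ such that $Z\subset R$ and $R'$ is of the
form (\ref{text}). Choose $Z'$ with $R'=A[Z']_v$. Take any model
$S\supseteq Z'$ of $F'$, and write $S=R'[f/g]_v$ with $f_j,g\in S_0$.

If $\fm_{S_0}=\fm_AS_0$, then $S_0$ is a valuation ring by
Lemma~\ref{content}. In this case $S=R'=\cO_{F'}$, and we take $T=R$.

Otherwise we apply Lemma~\ref{lindel} to $S_0$ and the elements
$a_i,b,f_j,g$. Multiplying these elements by units of $S_0$ changes
neither $R'$ nor $S$. So we may assume that they lie in a polynomial
ring $A[x]$ such that $S_0$ is an \'etale neighbourhood of $A[x]_v$. Put
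$Q=A[x,a/b]$ and $U=Q[f/g]$. By Lemma~\ref{bc}, the inclusions
\[
Q_v\subseteq R'\qquad\mbox{and}\qquad U_v\subseteq S
\]
are \'etale neighbourhoods.

In view of (\ref{dense}), Lemma~\ref{subst} applies with $\iota$ the
inclusion. The resulting map $\varphi$ sends the elements of $Q$ of
value $0$ to units of $R'$. So it extends to $Q_v\to R'$, and this
extension is congruent to the inclusion modulo $t^2R'$. By
Lemma~\ref{stable}, it is an \'etale neighbourhood. In particular,
$\varphi$ is injective and extends to a $K$-embedding of $K(x)$ in $F$.

By (A), $\varphi(Q_v)\subseteq R'\cap F=R$. As $R'$ is faithfully flat
over $R$, we find that $R$ is flat over $\varphi(Q_v)$ and that
$\varphi(\fm_{Q_v})R=\fm_{R'}\cap R=\fm_R$. The three rings have the
same residue field. Hence $R$ is an \'etale neighbourhood of
$\varphi(Q_v)$.

By (\ref{close}), $\varphi U\subseteq\cO_F$, and an element $u\in U$
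lies in $\cM$ if and only if $\varphi u$ does. Therefore
$\varphi(U_v)=\varphi(Q_v)[\varphi(f/g)]_v$. We set
\[
T\>=\>R[\varphi(f/g)]_v\;.
\]
This is a model of $F$ containing $Z$. By Lemma~\ref{bc}, it is an
\'etale neighbourhood of $\varphi(U_v)$. So both $S$ and $T$ are \'etale
neighbourhoods of the $A$-algebra $U_v$, which shows that
$T^h\cong S^h$. If $S$ is smooth, then so is $U_v$, and hence so is $T$.
\qed

\smallskip
This also completes the proof of part 1) of Theorem~\ref{MT1}.

\sn
{\bf Proof of Theorem~\ref{MT4}.}
After inverting some of the $x_i$, we may assume that all of them lie in
$\cO$. The field $F'=F(x)$ is finite and separable over both $F$ and
$K(x)$, and by (E), both are dense in it. Choose a non-zero $s\in A[x]$
and $t\in F$ with $vs=vt>0$.

By Lemma~\ref{pair}, there is a $t$-pair $(R,R')$ for $F'|F$ such that
$R'$ contains $t/s$ and all $x_i$. Likewise, there is an $s$-pair
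$(Q_0,Q_0')$ for $F'|K(x)$ with $R'\subseteq Q_0'$. By (A), the $x_i$
lie in $Q_0$, so $Q_0=A[x,a/b]_v$ with $a_i,b\in A[x]$. Choose $c$ with
$s^c/b\in\cO$, and put
\[
Q\>=\>A[x,a/b,s^c/b]\;,\qquad Q'\>=\>Q_0'[s^c/b]_v\;.
\]
Then $Q'$ is an \'etale neighbourhood of $Q_v$, the element $b$ divides
$t^c$ in $Q'$, and $x_i\in F+t^NQ'$ for all $N$ by (\ref{dense}). We
apply Lemma~\ref{subst} to $Q'$, with $U=Q$, and then
Lemma~\ref{stable}. This yields $y=\varphi x\in F^d$ such that $Q'$ is
an \'etale neighbourhood of $\varphi(Q_v)\subseteq K(y)$.

By the local structure of \'etale algebras, $Q'=\varphi(Q_v)[\eta]_v$,
where $\eta$ is a root of a monic polynomial $h$ over $\varphi(Q_v)$
with $vh'(\eta)=0$. The residue of $\eta$ lies in the residue field of
$K(y)$. So Hensel's Lemma shows that $\eta\in K(y)^h$. Consequently
$K(y)\subseteq F\subseteq F'\subseteq K(y)^h$.
\qed

\section{Regular models}\label{sectreg}
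A regular model need not have coordinates over $B$. But the regularity
of a blow-up is witnessed by finitely many relations, and these can be
lifted to a smooth algebra over the prime field.

\begin{proposition}\label{reg}
Assume that $B$ is excellent and contains a field. Let $(R,R')$ be a
$t$-pair for $F'|F$. Suppose that $R'$ is a $t$-extension of a regular
model $S_0$ of $F'$ and is contained in a regular model $S$ of $F'$.
Then $R$ is contained in a regular model of $F$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the prime field. Write $R'$ as in (\ref{text}), and
write $S=R'[\xi]_v$ with $\xi_j=f_j/g$ and $f_j,g\in S_0$. Let $J$ be
the kernel of the map $R'[Y]\to F'$ given by $Y\mapsto\xi$. Since $R'$
is a localization of $S_0[a/b]$, the ideal $J$ has finitely many
generators of the form $G_k(a/b,Y)$, where the $G_k$ are polynomials
over $S_0$. After clearing denominators, the equations $G_k(a/b,f/g)=0$
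become finitely many identities in $S_0$.

By (D), the elements $a_i,b,f_j,g$ and the coefficients of the $G_k$ can
be lifted to a smooth $\Lambda$-algebra mapping to $S_0$, in such a way
that these identities remain true. We adjoin an indeterminate, send it
to $0$, and localize at the preimage of $\fm_{S_0}$. This gives a local
homomorphism $\iota:C\to S_0$, where $C$ is a local ring of a smooth
$\Lambda$-algebra and is not a field. We mark the lifts by a tilde and
extend $\iota$ to $C[1/(\tilde b\tilde g)]\to F'$. Let $J_C$ be the
kernel of
\[
C[\tilde a/\tilde b][Y]\longrightarrow
C[\tilde a/\tilde b,\tilde f/\tilde g]\;,\qquad
Y\mapsto\tilde f/\tilde g\;.
\]
Then $\iota J_C$ is contained in $J$ and contains all $G_k(a/b,Y)$. So
it generates $J$.

This remains true if we multiply
$\tilde a_i,\tilde b,\tilde f_j,\tilde g$ by units of $C$ and
$a_i,b,f_j,g$ by the images of these units, since that only rescales the
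variables $Y_j$. By Lemma~\ref{lindel}, we may therefore assume that
$\tilde a_i,\tilde b,\tilde f_j,\tilde g$ lie in a polynomial ring
$\Lambda[x]$ over which $C$ is flat. Put
$Q=\Lambda[x,\tilde a/\tilde b]$ and $U=Q[\tilde f/\tilde g]$. By
flatness, the displayed map arises from $Q[Y]\to U$ by tensoring with
$C$ over $\Lambda[x]$, and $J_C$ is generated by the kernel of
$Q[Y]\to U$. Hence there are $H_1,\ldots,H_l\in Q[Y]$ with
\begin{equation}\label{rel}
H_k(\tilde f/\tilde g)=0\qquad\mbox{and}\qquad
J=(\iota H_1,\ldots,\iota H_l)\;.
\end{equation}

Now take $\varphi$ as in Lemma~\ref{subst}, which applies by
(\ref{dense}), and put $\xi'=\varphi(\tilde f/\tilde g)$. The $\xi_j'$
lie in $\cO_F$ and have the same residues as the $\xi_j$. So the two
maps $R'[Y]\to\cO$ given by $Y\mapsto\xi$ and $Y\mapsto\xi'$ pull $\cM$
back to the same prime ideal $\fn$. With $E=R'[Y]_\fn$, we have
$S=E/(\iota H_1,\ldots,\iota H_l)$. By (\ref{rel}), the ring
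$S'=R'[\xi']_v$ is a quotient of $E/(\varphi H_1,\ldots,\varphi H_l)$.
Since $\varphi H_k-\iota H_k\in t^2E\subseteq\fm_E^2$, we obtain
\[
\edim S'\>\leq\>\edim S\>=\>\dim S\>=\>\dim S'\;.
\]
The last equality holds by (C), because $S$ and $S'$ are birational over
$R'$ and have the same residue field. Thus $S'$ is regular. By
Lemma~\ref{bc}, $S'$ is flat over the model $T=R[\xi']_v$ of $F$. By
(A), $T$ is regular.
\end{proof}

\sn
{\bf Proof of part 2) of Theorem~\ref{MT1}.}
Assume that $F'$ admits local uniformization over $B$, and take a finite
$Z\subset\cO_F$. Choose a regular model $S_0$ of $F'$, then a $t$-pair
$(R,R')$ as in Lemma~\ref{triple}, and then a regular model
$S\supseteq R'$. Proposition~\ref{reg} yields a regular model of $F$
which contains $Z$. The converse was shown after Lemma~\ref{pair}.
\qed

\smallskip
If $B$ is excellent of mixed characteristic $(0,p)$ and $S_0$ can be
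chosen such that $p\notin\fm_{S_0}^2$, then $\mathbb Z_{(p)}\to S_0$ is
a regular homomorphism. By Popescu's theorem, the same proof then works
with $\Lambda=\mathbb Z_{(p)}$.

\section{Proof of Theorem~\ref{MT3}}\label{sectcompl}
Let $B$, $\rho$ and $\ovl B$ be as in Theorem~\ref{MT3}. We take for $t$
an element of $\fm_B$ of least value. The kernel $H$ of $\rho$ is the
implicit prime ideal of [H--O--S--T]. In the next proof we treat it by a
blow-up of the kind used in [N--S] and [T2] for the reduction to rank 1.

\begin{lemma}\label{artin}
If $\Quot\ovl B$ admits local uniformization over $\ovl B$, then
$\Quot B^h$ admits local uniformization over $B^h$.
\end{lemma}
\begin{proof}
Take $a_1/b,\ldots,a_r/b\in\cO$ with $a_j,b\in B^h$. By assumption there
is a regular ring $S=\ovl B[\xi_1,\ldots,\xi_m]_v$ with
$\xi_j\in\Quot\ovl B$ and $\xi_j=a_j/b$ for $j\leq r$. Write
$\xi_j=\rho f_j/\rho g$ with $f_j,g\in\hat B$. Taking for $g$ a multiple
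of $b$, we can arrange that
\begin{equation}\label{eq1}
bf_j\>=\>a_jg\quad\mbox{ for }j\leq r\;.
\end{equation}
Since $B$ is normal and excellent, $\hat B$ is a domain. Since
$H\cap B=0$ and the formal fibres of $B$ are regular, $\hat B_H$ is
regular. Choose $h_1,\ldots,h_s\in H$ which form a regular system of
parameters of $\hat B_H$. Then $s=\dim B-\dim\ovl B$.

Let $G_1,\ldots,G_l$ generate the kernel of $\hat B[Y]\to\ovl B[\xi]$.
Over $\hat B_H$, this kernel is generated by the $h_i$ and the
$gY_j-f_j$. So there are $e\in\hat B\setminus H$ and
$L_{ki},M_{kj}\in\hat B[Y]$ such that
\begin{equation}\label{eq2}
eG_k\>=\>\sum_ih_iL_{ki}+\sum_j(gY_j-f_j)M_{kj}\;.
\end{equation}
We regard (\ref{eq1}) and (\ref{eq2}) as polynomial equations over $B^h$
for $e,g,f_j,h_i$ and the coefficients of $G_k,L_{ki},M_{kj}$. By (D),
they have a solution in $B^h$ which is congruent to the given one modulo
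$\fm_B^N\hat B$. We mark it by primes.

The elements of $\rho(\fm_B^N\hat B)$ have value at least $Nvt$. Also,
$\rho e\ne0$, $\rho g\ne0$ and $\rho h_i=0$. Hence we can choose
$N\geq2$ so large that $e'g'\ne0$ and
\[
\xi_j':=f_j'/g'\in\xi_j+\cM\;,\qquad\zeta_i:=h_i'/e'\in\cM\;.
\]
Put $S'=B^h[\xi',\zeta]_v$. By (\ref{eq1}), it contains all $a_j/b$. By
(\ref{eq2}), all $G_k'(\xi')$ lie in the ideal $(\zeta)$ of $S'$.

Let $E$ and $E'$ be the localizations of $\hat B[Y]$ and $B^h[Y]$ at the
preimages of $\cM$ under $Y\mapsto\xi$ and $Y\mapsto\xi'$, respectively.
As $\xi$ and $\xi'$ have the same residues, $E/\fm_B^2E=E'/\fm_B^2E'$.
In this ring, $G_k$ and $G_k'$ coincide. Now $S=E/(G_1,\ldots,G_l)$,
while $S'/(\zeta)$ is a quotient of $E'/(G_1',\ldots,G_l')$. Therefore
\[
\edim S'\>\leq\>\edim S+s\>=\>\dim S+s\>=\>\dim S'\;,
\]
where the last equality follows from (C), applied over $\ovl B$ and over
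$B^h$. So $S'$ is regular.
\end{proof}

\sn
{\bf Proof of Theorem~\ref{MT3}.}
By Lemma~\ref{artin}, we may assume that $\Quot B^h$ admits local
uniformization over $B^h$. Take a finite $Z\subset\cO_F$, and choose a
regular ring $B^h[a/b]_v$ with $a_i,b\in B^h$. As $B^h$ is algebraic
over $B$, we may expand the fractions so that $b\in tB$ and
$bZ\subset B$. Choose $c$ with $t^c/b\in\cO$, and $a_i^\circ\in B$ with
$a_i-a_i^\circ\in\fm_B^cB^h$. Then $a_i^\circ/b\in\cO$.

Let $W\subset\cO_F$ consist of $Z$, the $a_i^\circ/b$, the element
$t^c/b$, and the $\mu/t$, where $\mu$ runs through a finite set of
generators of $\fm_B$. Note that $bW\subset B$. By assumption, there is
a finite set $W_1\supseteq W$ in $\cO\cap\Quot B^h$ such that
$B^h[W_1]_v$ is regular. The ring $B^h$ is a directed union of \'etale
neighbourhoods $B'$ of $B$, and it is flat over each of them. Choose
$B'$ so large that it contains the $a_i$ and that $F'=\Quot B'$ contains
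$W_1$. Put
\[
R=B[W]_v\;,\quad R'=B'[W]_v\;,\quad S_0=B'[a/b]_v\;,\quad S=B'[W_1]_v\;.
\]
By Lemma~\ref{bc} and (A), the models $S_0$ and $S$ are regular. Since
$B'=B+\fm_BB'$ and $\fm_BR'=tR'$, Lemma~\ref{bc} also shows that
$(R,R')$ is a $t$-pair. By (A), we have
\[
a_i-a_i^\circ\>\in\>\fm_B^cB'\>\subseteq\>t^cR'\>\subseteq\>bR'\;.
\]
Hence $S_0\subseteq R'\subseteq S$, and $R'=S_0[W]_v$ is a $t$-extension
of $S_0$ with denominator $b$. By Proposition~\ref{reg}, the ring $R$,
and with it $Z$, is contained in a regular model of $F$.
\qed

\sn
{\bf Proof of Corollary~\ref{COR}.}
Take $B\in\mathcal C$ and a rank 1 valuation of $\Quot B$ dominating it.
The normalization of $B$, localized at the center, is a model over $B$
and belongs to $\mathcal C$. Applying Theorem~\ref{MT1} or
Theorem~\ref{MT3} to it, we obtain a regular model over $B$.

By [N--S, Theorem~1.1], if regular models exist for all rank 1
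valuations dominating members of such a class $\mathcal C$, then they
exist for all valuations dominating its members. We apply this to
$B[Z]_v\in\mathcal C$, where $v$ is now of any rank and $Z$ is any
finite subset of its valuation ring. This proves the first assertion.
The second follows since $\ovl B$ is complete and
$\dim\ovl B\leq\dim B$.
\qed

\end{document}
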